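\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\operatorname{E}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Differentially Private $F_0$ Linear Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sketches that are linear over GF(2) can be added to obtain a sketch of a symmetric difference. For $x\in\{0,1\}^u$ and weights $w\in(0,1]^u$, Pagh and Stausholm gave an $\eps$-differentially private sketch $Hx+\varphi$ that estimates $m=\|x\circ w\|_1$ within $\beta m+O(\log(u)\eps^{-2}\beta^{-2})$. We determine the optimal error and size of such sketches. Let $\delta$ be the failure probability and $k=\ln(1/\delta)/\eps^2$.
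\begin{enumerate}
\item If the noise $\varphi$ has nearly fixed Hamming weight, the error drops to $\beta m+O(\sqrt{km})$, for every $m$, using $O(k\beta^{-2}\log(2+\beta^2u/k))$ bits and constant update time.
\item The term $\sqrt{km}$ is optimal at every scale $m\ge k$, even for interactive two-party protocols. The size is optimal for every choice of matrix and additive noise.
\end{enumerate}
We also ask whether the bound $O(\sqrt{km})$ survives when both sets are available only through private sketches, and show that it does not. Up to constant factors, a regular error bound $\xi(m)$ is then attainable if and only if $\sum_{m\le u}\xi(m)^{-2}=O(1/k)$. For sketches over GF(2) the same holds with $k/\eps^2$ in place of $k$.
\end{abstract}

\section{Introduction}

Sketches for the number of distinct values, $F_0$, let us reason about sets that are too large or too scattered to list. Linear sketches also tell us how two sets differ. Consider the query
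\begin{verbatim}
    SELECT id FROM REGISTRY_2025 EXCEPT SELECT id FROM REGISTRY_2026
\end{verbatim}
If the registry changes slowly, the result is much smaller than either relation. An estimate of its size is useful only if the error scales with the difference between the relations.

When membership is sensitive, the sketch should be \emph{differentially private}~\cite{DMNS}. It can then be published once and used for any number of later comparisons.

\medskip
{\bf Example.} A health authority publishes a sketch of a patient registry. Each hospital wants to know how far its own list is from the registry. The authority does not know whether these distances will be in the hundreds or in the millions, and it would like one release to be as accurate as privacy permits at all of them.
\medskip

Formally, a subset of $[u]$ is a vector $x\in\{0,1\}^u$, and public weights $w\in(0,1]^u$ are given. A \emph{noisy linear sketch} is a vector $Hx+\varphi\in\{0,1\}^\tau$, computed over GF(2), where $H$ is a public random matrix and $\varphi$ is secret noise independent of $x$. From it we wish to estimate $m=\|x\circ w\|_1$, where $\circ$ is the entrywise product. Anyone holding a set $y$ can add $Hy$ and so estimate the weight of the symmetric difference $x+y$. We give a sketch that has
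\begin{itemize}
\item pure differential privacy for every outcome of $H$,
\item constant update time,
\item optimal error at all scales simultaneously, and
\item optimal size.
\end{itemize}

Our matrix is essentially the \emph{KOR sketch} of Pagh and Stausholm~\cite{PS}, which builds on Kushilevitz, Ostrovsky and Rabani~\cite{KOR}. What we change is the noise. If $n$ bits are flipped independently, the number of flips fluctuates by about $\sqrt n$, and this fluctuation enters the estimate however small $m$ is. Privacy does not require it. We draw the noise from a thin Hamming shell, so that the number of flips is known to within $O(1/\eps)$. The remaining uncertainty concerns which ones of $Hx$ were flipped, and it scales as $\sqrt m$.

Throughout, $0<\eps\le1/2$ is the privacy parameter, $0<\delta\le 1/2$ is the \emph{failure probability}, and
\[ L=\ln(1/\delta),\qquad k=L/\eps^2 . \]
The upper bounds extend to any $\eps=O(1)$ by running them with $\eps=1/2$.

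\begin{theorem}[KOR sketch with shell noise]\label{thm:main}
Let $w\in(0,1]^u$ and $0\le\beta\le1$, and put $N=\min\{u,k/\beta^2\}$. There are distributions $\mathcal H$ over $\tau\times u$ matrices and $\mathcal N_\eps$ over $\{0,1\}^\tau$, with $\tau=O(N\log(2+u/N))$, such that:
\begin{enumerate}
\item For every $x$, given $Hx+\varphi$ with $H\sim\mathcal H$ and $\varphi\sim\mathcal N_\eps$, we can compute in time $O(\tau)$ an estimate $\hat m$ of $m=\|x\circ w\|_1$ that with probability at least $1-\delta$ satisfies
\[ |\hat m-m|\le\beta m+O\big(\sqrt{km}\big). \]
\item For every $H$ in the support of $\mathcal H$, the sketch $Hx+\varphi$ is $\eps$-differentially private. It can be computed in time $O(\|x\|_0+\tau)$.
\end{enumerate}
\end{theorem}

For $\delta=1/u$, the main theorem of~\cite{PS} has error $\beta m+O(k/\beta^2)$, which is $\Omega(k^{1/3}m^{2/3})$ for every $\beta$. Theorem~\ref{thm:main} uses asymptotically no more space, and its second error term does not depend on $\beta$. No further improvement is possible:

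\begin{theorem}[Optimality]\label{thm:lower}
Let $w=(1,\dots,1)$ and $\delta\le e^{-100}$.
\begin{enumerate}
\item For every $d\in[u]$ and every $\eps$-differentially private two-party protocol for Hamming distance, there are inputs at distance at most $d$ on which the error exceeds $\min\{d,\sqrt{kd}\}/1000$ with probability greater than $\delta$. This applies in particular to noisy linear sketches.
\item Let $0<\beta\le1/64$, $A\ge k/\beta$ and $u\ge4A/\beta$. Every $\eps$-differentially private noisy linear sketch with error $\beta m+A$ and failure probability $\delta$ has size $\tau=\Omega(k\beta^{-2}\log(\beta u/A))$.
\end{enumerate}
\end{theorem}

To compare the theorems, let $\beta$ be below a small constant and let $C$ be a large constant. Since $\sqrt{km}\le\beta m+k/\beta$, rescaling $\beta$ in Theorem~\ref{thm:main} gives error $\beta m+O(k/\beta)$. If $u\ge Ck/\beta^2$, then part~1 with $d=\Theta(k/\beta^2)$ shows that this additive term is optimal, and part~2 with $A=\Theta(k/\beta)$ shows that the size is optimal. If $Ck\le u<Ck/\beta^2$, then part~2 with $\beta$ raised to $\Theta(\sqrt{k/u})$ gives $\tau=\Omega(u)$, which again matches. Figure~\ref{fig} gives an overview.

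\begin{figure}[t]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
{\bf Reference} & {\bf Error} & {\bf Size}\\
\hline\hline
McGregor et al.~\cite{MMPRTV}, Haitner et al.~\cite{HMST} & $\Omega(\sqrt m)$ & --\\
Jayram and Woodruff~\cite{JW} (no privacy) & $\beta m$ & $\Omega(L/\beta^2)$\\
{\bf Theorem~\ref{thm:lower}} & $\Omega(\min\{m,\sqrt{km}\})$ & $\Omega(k\beta^{-2}\log(\beta^2u/k))$\\
\hline\hline
Randomized response~\cite{Warner} & $O(\sqrt{ku})$ & $u$\\
Pagh and Stausholm~\cite{PS} ($\delta=1/u$) & $\beta m+O(k/\beta^2)$ & $O(k\beta^{-2}\log u)$\\
Private CountSketch, cf.~\cite{Stausholm,PSejer} (constant $\delta$) & $\beta m+O(k/\beta)$ & $O(\beta^{-2})$ counters\\
{\bf Theorem~\ref{thm:main}} & $\beta m+O(\sqrt{km})$ & $O(k\beta^{-2}\log(2+\beta^2u/k))$\\
\hline
\end{tabular}
\caption{Lower bounds (top) and upper bounds (bottom) for estimating a distance $m$, with $k=\ln(1/\delta)/\eps^2$. The first row is for constant $\eps$ and $\delta$. CountSketch is not linear over GF(2).}
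\label{fig}
\end{figure}

\paragraph*{Applications}
Suppose now that Alice publishes $Hx+\varphi$, Bob publishes $Hy+\psi$ with independent noise, and a third party wants $m=\|(x+y)\circ w\|_1$. Put $k'=L/\eps^4$. The method of~\cite{PS} gives additive error $O(k'/\beta^2)$ for $\delta=1/u$.

\begin{corollary}\label{cor:sym}
For $0<\beta\le1$, two KOR sketches with shell noise, of size $O(k'\beta^{-2}\log(2+\beta^2u/k'))$, give an estimate of $m$ within $\beta m+O(k'/\beta)$ with probability at least $1-\delta$. For unit weights, $\delta\le e^{-100}$, $\beta$ below a constant and $\beta^2u/k'$ above a constant, both the additive error and the size are optimal among noisy linear sketches.
\end{corollary}

One would like to have error $O(\sqrt{km})$ here as well, if necessary by giving up linearity. Our last result rules this out and says exactly what can be achieved. Call a function $\xi$ on $[0,\infty)$ \emph{regular} if it is nondecreasing and $\xi(2m)\le2\xi(m)$.

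\begin{theorem}[Two private inputs]\label{thm:two}
Suppose that $m$ must be estimated, with failure probability $\delta$, from one $\eps$-differentially private sketch of $x$ and one of $y$. Let $\kappa=k$ if the sketches may be arbitrary, and let $\kappa=k'$ if they must be noisy linear sketches with a common matrix. Let $\xi\ge\kappa$ be regular.
\begin{enumerate}
\item If $\sum_{m=1}^u\xi(m)^{-2}\le1/\kappa$, then error $O(\xi(m))$ is attainable for every $w$.
\item If error $\xi(m)$ is attainable for unit weights and $\delta\le e^{-100}$, then $\sum_{m=1}^u\xi(m)^{-2}=O(1/\kappa)$.
\end{enumerate}
\end{theorem}

Thus all scales draw on a common budget. For $u/\kappa$ above a constant, summing a harmonic series shows that the best bound of the form $K\sqrt m+O(\kappa)$ has
\[ K=\Theta\big(\sqrt{\kappa\log(u/\kappa)}\big). \]

Our lower bounds are for unit weights, the worst case, and we have not optimized constants. They extend to $\delta\le1/3$ by taking the median of $O(1)$ runs, provided $\eps$ is below a suitably smaller constant. Theorem~\ref{thm:two} makes no claim about size.

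\section{Related Work}

\subsection{Differentially private cardinality estimators}
Classical cardinality sketches are private, possibly after subsampling, when their hash functions are secret~\cite{SST,DTT}. Hehir, Ting and Cormode~\cite{HTC} allow public hash functions. They apply randomized response to a Flajolet--Martin sketch, tighten the privacy analysis of~\cite{PS}, and give a merging rule for unions and a likelihood-based estimator. Their standard error formula has a floor of order $\sqrt n/\eps$ for $n$ buckets, which corresponds to an additive term $k/\beta$. That term is therefore within reach of independent noise. Theorem~\ref{thm:main} goes below it whenever $m=o(k/\beta^2)$.

\subsection{Differentially private sketches}
Noisy sketches over the integers or reals were studied by Mir et al.~\cite{Mir}, Kenthapadi et al.~\cite{KKMM} and Stausholm~\cite{Stausholm}. Pagh and Sejer~\cite{PSejer} recently bounded the error of inner products estimated from Private CountSketch. For distance estimation, these sketches have a noise term that depends on the sketch size and does not shrink with $m$. The integer sketch that we use as a building block in Section~\ref{sec:two} is a routine variant of this line of work.

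\subsection{Lower bounds}
For constant $\eps$, two-party protocols for Hamming distance on $u$ bits need error $\Omega(\sqrt u)$~\cite{MMPRTV,HMST}. Part~1 of Theorem~\ref{thm:lower} gives the tight dependence on $\eps$ and $\delta$. It is a short consequence of two known tools: the information bound for private protocols of McGregor et al.~\cite{MMPRTV}, and a data processing inequality of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS}. Related minimax rates for vertically partitioned data appear in~\cite{CAC,ACC}.

For part~2 we stack instances of geometrically growing size, as in augmented indexing reductions~\cite{JW}. The new factor $\eps^{-2}$ arises because each bit of a noisy linear sketch carries only $O(\eps^2)$ information. We know of no earlier result like Theorem~\ref{thm:two}. Its proof uses entropy interpolation along a Markov semigroup, a standard method~\cite{BGL}.

\subsection{Noisy sketching}
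The parity sketch is from~\cite{KOR}. Its combination with weighted subsampling and noise is from~\cite{PS}, as is the device of treating occupied cells as fair coins. Shell noise is an instance of the exponential mechanism~\cite{MT}, with a score simple enough to allow sampling in linear time.

\section{Preliminaries}

We write $\|z\|_0$ for Hamming weight and $\mathbf e_j$ for the $j$th unit vector. Mutual information $I$ and relative entropy $\KL$ are in nats. For every event $\mathcal E$,
\begin{equation}\label{eq:test}
\KL(P\|Q)\ge P(\mathcal E)\ln\frac1{Q(\mathcal E)}-\ln2 .
\end{equation}

\subsection{Hashing-based subsampling}
As in~\cite{PS}, hash functions are fully random, take constant time to evaluate, and do not count towards the size. Privacy does not depend on this assumption. Real arithmetic has unit cost.

We use the following facts about \emph{negatively associated} variables~\cite{DR}. Bin loads are negatively associated when balls are thrown independently, even with different distributions. The property is preserved by adjoining independent variables and by applying increasing functions to disjoint groups of variables. It implies the Chernoff bounds. It also implies $\Pr[\forall i:V_i>t_i]\le\prod_i\Pr[V_i>t_i]$, and likewise with $<$.

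\subsection{Differential Privacy}
A mechanism is \emph{$\eps$-differentially private} if flipping one input bit changes the probability of every output event by a factor of at most $e^\eps$. We require this for every value of the public randomness. In the lower bounds, the public randomness of a noisy linear sketch may determine the matrix, the noise distribution and the estimator in any way.

In a \emph{two-party protocol}, Alice holds $x$ and Bob holds $y$. The transcript $\Pi$, which we take to include the public randomness, must be private with respect to each bit of $x$ and $y$. Bob computes the estimate from $(\Pi,y)$. Messages are discrete. A noisy linear sketch yields a one-way protocol, in which Bob adds $Hy$ to Alice's sketch.

\section{Techniques}

\subsection{Sketch Description}
Fix an integer $n\ge24/\eps$. The sketch has $\ell=\lceil\log_2(2+u/n)\rceil$ levels of $n$ bits each. By hashing, each element $j$ independently receives
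\begin{itemize}
\item a level $i\in[\ell]$ with probability $w_j2^{-i}$, and no level with the remaining probability,
\item a uniform bucket $h(j)\in[n]$, and
\item a fair bit $g(j)$.
\end{itemize}
If $j$ has level $i$, then column $j$ of $H$ contains $g(j)$ in cell $(i,h(j))$. All other entries are zero. We write $H_i$ for the rows of level $i$.

For real $\gamma$ put $T_\gamma=n(1-\gamma)/2$. From now on, $\gamma$ is the largest number at most $\eps/6$ for which $T_\gamma$ is an integer, so $\eps/12\le\gamma\le\eps/6$. The noise $\varphi\sim\mathcal N_\eps$ consists of independent vectors $\varphi_1,\dots,\varphi_\ell\in\{0,1\}^n$ with
\begin{equation}\label{eq:shell}
\Pr[\varphi_i=z]\ \propto\ \exp\big(-\eps\,\big|\,\|z\|_0-T_\gamma\big|\big).
\end{equation}
To sample $\varphi_i$, draw $T\in\{0,\dots,n\}$ with probability proportional to $\binom nTe^{-\eps|T-T_\gamma|}$, and then draw a uniform vector of weight $T$. This takes time $O(n)$.

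\subsection{Estimation}\label{sec:est}
We first estimate $V_i=\|H_ix\|_0$ by
\begin{equation}\label{eq:Vhat}
\hat V_i=\big(\|H_ix+\varphi_i\|_0-T_\gamma\big)/\gamma .
\end{equation}
Low levels are saturated, with $V_i\approx n/2$, and high levels are nearly empty. We look for the transition. Let $\chi_i=1$ if $\hat V_i>n/4$ and $\chi_i=-1$ otherwise, and let $\hat\imath\in[\ell]$ maximize $\sum_{i<\hat\imath}\chi_i$. This rule tolerates isolated errors, which saves a union bound over all levels. Set
\[ \tilde m=-2^{\hat\imath}n\ln\big(1-2\hat V_{\hat\imath}/n\big), \]
or $\tilde m=0$ if this is undefined. Finally, $\hat m=\tilde m$ if $\tilde m>C_2k$, and $\hat m=0$ otherwise. The constant $C_2$ is fixed in Section~\ref{sec:together}.

\subsection{Application to symmetric difference}
Given two sketches, we add them and compute $\tilde m$ with $\gamma^2$ in place of $\gamma$ in~\eqref{eq:Vhat}. The next lemma shows that the passage from $\eps$ to $\eps^2$ cannot be avoided, even by an estimator that inspects both sketches. For independent bit flips, the corresponding calculation is in~\cite{PS,HTC}.

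\begin{lemma}\label{lem:merge}
Suppose that $m$ can be estimated with a given error from two $\eps$-differentially private noisy linear sketches with a common matrix. Then there is an $(\eps^2/2)$-differentially private noisy linear sketch with the same size, error and failure probability.
\end{lemma}
The proof is in Appendix~\ref{app:merge}.

\section{Proof of Theorem~\ref{thm:main}}

Put $\Lambda=2L+10=O(L)$ and $\eta=10e^{-\Lambda}$.

\subsection{Noise level and Differential Privacy Guarantees}

\begin{lemma}\label{lem:shell}
For every $H$ in the support of $\mathcal H$, the sketch $Hx+\varphi$ is $\eps$-differentially private. For each level, $\big|\,\|\varphi_i\|_0-T_\gamma\big|\le2\Lambda/\eps$ with probability at least $1-2e^{-\Lambda}$.
\end{lemma}
\begin{proof}
Flipping a bit of $x$ changes at most one bit of $Hx$. By~\eqref{eq:shell}, this changes the probability of any output by a factor of at most $e^\eps$.

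Let $p(T)=\Pr[\|\varphi_i\|_0=T]$. For $T\ge T_\gamma$,
\[ \frac{p(T+1)}{p(T)}=e^{-\eps}\,\frac{n-T}{T+1}\le e^{-\eps}\,\frac{1+\gamma}{1-\gamma}\le e^{-\eps+3\gamma}\le e^{-\eps/2}. \]
For $T\le T_\gamma$ we have $p(T-1)/p(T)=e^{-\eps}T/(n-T+1)\le e^{-\eps}$. Hence each tail at distance at least $t$ from $T_\gamma$ has probability at most $e^{-\eps t/2}$.
\end{proof}

\subsection{Bounding accuracy}
We treat the noise and the hashing separately.

\begin{lemma}\label{lem:noise}
Let $v\in\{0,1\}^n$ have weight $V$, and let $\zeta\in\{0,1\}^n$ be random with a permutation-invariant distribution. For any real $\rho$, with probability at least $1-2e^{-\Lambda}$,
\[ \big|\,\|v+\zeta\|_0-T_\rho-\rho V\big|\le\big|\,\|\zeta\|_0-T_\rho\big|+\sqrt{2V\Lambda}. \]
\end{lemma}
\begin{proof}
Condition on $T=\|\zeta\|_0$, and let $X$ count the common ones of $v$ and $\zeta$. Since $\|v+\zeta\|_0=T+V-2X$,
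\[ \|v+\zeta\|_0-T_\rho-\rho V=(T-T_\rho)(1-2V/n)-2(X-VT/n). \]
Here $|1-2V/n|\le1$, and $X$ is hypergeometric with $V$ draws and mean $VT/n$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, $|X-VT/n|\le\sqrt{V\Lambda/2}$ with the stated probability.
\end{proof}

\begin{lemma}\label{lem:hash}
The variables $V_1,\dots,V_\ell$ are negatively associated. Moreover $\E V_i=\frac n2(1-e^{-\lambda_i})$, where $\theta_i=m/(2^in)$ and $\theta_i\le\lambda_i\le\theta_i(1+1/(2^in))$. With probability at least $1-\eta$,
\begin{equation}\label{eq:hash}
|V_i-\E V_i|\le2\sqrt{\Lambda\E V_i}+\Lambda .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:decode}
For every constant $C_0$ there is a constant $C_1$ with the following property. Let $\kappa\ge L$, $n\ge C_1\kappa$ and $\kappa\le R\le\sqrt{\kappa n}$. Suppose that, given $H$, the estimates $\hat V_i$ are independent and each satisfies
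\begin{equation}\label{eq:hyp}
|\hat V_i-V_i|\le C_0\big(\sqrt{\kappa V_i}+R\big)
\end{equation}
with probability at least $1-\eta$. Then with probability at least $1-\delta$,
\[ |\tilde m-m|=O\big(m\sqrt{\kappa/n}+\sqrt{\kappa m}+R\big), \]
where the implied constant depends only on $C_0$.
\end{lemma}
These two lemmas are proved in Appendix~\ref{app:acc}.

\subsection{Putting things together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u\le k$, use the empty sketch and output $0$. The error is $m\le\sqrt{km}$.

Otherwise $N\ge k$, and we take $n=\lceil CN\rceil$ for a large constant $C$. The size $n\ell$ is as claimed. Privacy is Lemma~\ref{lem:shell}. The running times follow because each element touches at most one bit.

Lemma~\ref{lem:shell} and Lemma~\ref{lem:noise} with $\rho=\gamma$ show that, given $H$, with probability at least $1-\eta$,
\[ |\hat V_i-V_i|\le\big(2\Lambda/\eps+\sqrt{2V_i\Lambda}\big)/\gamma=O\big(k+\sqrt{kV_i}\big). \]
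So Lemma~\ref{lem:decode} applies with $\kappa=R=k$. For large $C$, the first term in its bound is at most $m\sqrt{k/N}\le\beta m+\sqrt{km}$. Hence, with probability at least $1-\delta$,
\[ |\tilde m-m|\le\beta m+C'\big(\sqrt{km}+k\big) \]
for a constant $C'$. Take $C_2=2+2C'$. If $m\le k$, then $\tilde m\le C_2k$, so we output $0$ and the error is $m\le\sqrt{km}$. If $m>k$, then $|\tilde m-m|\le\beta m+2C'\sqrt{km}$, and rounding to $0$ adds at most $C_2k\le C_2\sqrt{km}$ to the error.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
The noise $\varphi_i+\psi_i$ is permutation-invariant. Apply Lemma~\ref{lem:noise} with $v=\psi_i$, $\zeta=\varphi_i$ and $\rho=\gamma$, and apply Lemma~\ref{lem:shell} to both vectors. Since $T_\gamma(1+\gamma)=T_{\gamma^2}$, with probability at least $1-6e^{-\Lambda}$,
\[ \big|\,\|\varphi_i+\psi_i\|_0-T_{\gamma^2}\big|\le4\Lambda/\eps+\sqrt{2n\Lambda}. \]
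A second application of Lemma~\ref{lem:noise}, with $\rho=\gamma^2$, gives~\eqref{eq:hyp} for $\kappa=k'$ and $R=\sqrt{k'n}$, provided $n\ge k'$. Now $\sqrt{k'm}$ is the geometric mean of $m\sqrt{k'/n}$ and $R$. So for $n\ge C_1k'$, Lemma~\ref{lem:decode} bounds the error by
\begin{equation}\label{eq:sum}
O\big(m\sqrt{k'/n}+\sqrt{k'n}\big).
\end{equation}
Take $n=\lceil Ck'/\beta^2\rceil$. Optimality follows from Lemma~\ref{lem:merge} and Theorem~\ref{thm:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

In this section $L\ge100$, and so $k\ge400$. We show that privacy limits the information in a transcript, while accuracy requires much of it.

\subsection{Privacy limits information}

\begin{lemma}[cf.~\cite{MMPRTV}]\label{lem:info}
Let $W_1,\dots,W_d$ be independent. If changing one $W_j$ changes the probability of every value of $\Pi$ by a factor of at most $e^{t}$, then $I(W;\Pi)\le dt^2/8$.
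\end{lemma}
\begin{proof}
By independence, $I(W;\Pi)\le\sum_jI(W_j;\Pi\mid W_{-j})$. Fix $W_{-j}$ and $\Pi$, and let $S$ be the logarithm of the ratio of the posterior to the prior probability of $W_j$. The values of $S$ lie in an interval of length $t$. Under the posterior, Hoeffding's lemma gives $0=\ln\E e^{-S}\le-\E S+t^2/8$. The relative entropy from posterior to prior is $\E S$, so each summand is at most $t^2/8$.
\end{proof}

\subsection{Accuracy requires information}
Let $X,Y\in\{0,1\}^d$ consist of independent pairs of uniform bits with $\Pr[X_j=Y_j]=(1+\rho)/2$. Run a protocol on $(X,Y)$, and let $P^\rho$ be the distribution of $(\Pi,Y)$.

\begin{lemma}[Hadar et al.~\cite{HLPS}]\label{lem:hlps}
For every interactive protocol, with public and private randomness, $\KL(P^\rho\|P^0)\le\rho^2I(\Pi;X,Y)$. The information is computed under correlation $\rho$.
\end{lemma}

\begin{lemma}\label{lem:gap}
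Let $0<\rho\le1$ and $s=\rho^2d\ge400$. Suppose that on every input a protocol has error at most $\rho d/16$ with probability at least $1-2\delta$. Then
\[ \rho^2I(\Pi;X,Y)\ge0.9\min\{L,s/6\}-2 . \]
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the event $\hat m\le d/2-3\rho d/8$. Under correlation $\rho$, the distance has mean $d/2-\rho d/2$, and it exceeds the mean by more than $\rho d/16$ with probability at most $e^{-s/128}$. Hence $P^\rho(\mathcal E)\ge0.9$. Under correlation $0$, the distance is at most $d/2-5\rho d/16$ with probability at most $e^{-s/6}$. Hence $P^0(\mathcal E)\le2\delta+e^{-s/6}\le3e^{-\min\{L,s/6\}}$. Now apply~\eqref{eq:test} and Lemma~\ref{lem:hlps}.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of part 1]
Suppose that the claim fails, and restrict the inputs to the first $d$ coordinates. If $d<400$, the error is below $1/2$. With $y=0$, Bob then distinguishes $x=0$ from $x=\mathbf e_1$ with failure probability $\delta$, contradicting privacy.

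Otherwise put $s=\min\{d,k\}\ge400$ and $\rho=\sqrt{s/d}$, so that $\rho d=\min\{d,\sqrt{kd}\}$. Apply Lemma~\ref{lem:info} to $W_j=(X_j,Y_j)$ with $t=2\eps$, and combine it with Lemma~\ref{lem:gap}:
\[ 0.9\min\{L,s/6\}-2\le s\eps^2/2\le\min\{L/2,\,s/8\}. \]
This is false for $L\ge100$ and $s\ge400$.
\end{proof}

\begin{proof}[Proof of part 2]
Let $X\in\{0,1\}^u$ be uniform, and let $\Pi$ consist of the public randomness and $HX+\varphi$.

Fix the public randomness and choose a basis among the columns of $H$. Replacing $X$ by a uniform vector supported on these at most $\tau$ coordinates does not change the distribution of $HX$. As the sketch depends on $X$ only through $HX$, Lemma~\ref{lem:info} gives
\begin{equation}\label{eq:cap}
I(X;\Pi)\le\tau\eps^2/8 .
\end{equation}

Let $d_0=\lceil A/\beta\rceil$ and $r=\lfloor\log_2(u/d_0)\rfloor=\Omega(\log(\beta u/A))$. Choose disjoint sets $J_0,\dots,J_{r-1}\subseteq[u]$ of sizes $d_i=2^id_0$, and let $K_i=[u]\setminus(J_0\cup\dots\cup J_i)$.

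For each $i$ we obtain a one-way protocol on $d_i$ bits. Both players place their input in $J_i$ and fill $K_i$ with the same public random bits. In the remaining $d'<d_i$ coordinates, Alice uses private random bits and Bob uses zeros. Bob subtracts $d'/2$ from the estimate given by the sketch. The $d'$ coordinates contribute $d'/2\pm\sqrt{Ld_i}$ to the distance, except with probability $2e^{-2L}\le\delta$. So with probability at least $1-2\delta$ the error is at most
\[ 2\beta d_i+A+\sqrt{Ld_i}\le4\beta d_i , \]
where we used $d_i\ge A/\beta\ge k/\beta^2$. Lemma~\ref{lem:gap} with $\rho=64\beta$ gives $\rho^2I(X_{J_i};\Pi\mid X_{K_i})\ge L/2$. By the chain rule, $I(X;\Pi)\ge rL/(2\rho^2)$. Together with~\eqref{eq:cap}, this yields $\tau\ge rk/(1024\beta^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

In this section $M$ ranges over the powers of two in $[1,u]$. Since $\xi$ is nondecreasing,
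\begin{equation}\label{eq:dyadic}
\sum_{m=1}^u\xi(m)^{-2}\le\sum_M\frac M{\xi(M)^2}\le2\sum_{m=1}^u\xi(m)^{-2}.
\end{equation}

\subsection{Sharing the elements among scales}

\begin{lemma}\label{lem:block}
Let $0<q\le1$ and let $b\ge1$ be an integer. In each model of Theorem~\ref{thm:two} there is a private sketch, called a \emph{$(q,b)$-block}, that first samples each element with probability $q$ by hashing and then ignores the others. From the blocks of $x$ and $y$ we can estimate $m$ within $O(m/\sqrt b+\kappa\sqrt b/q)$ with probability at least $1-\delta/4$.
\end{lemma}
The proof is in Appendix~\ref{app:block}.

\begin{proof}[Proof of part 1]
We use a pilot block with $q=1/2$ and $b$ a large constant. For each $M$ we also use a block with
\[ q_M=\frac{\kappa M}{4\xi(M)^2},\qquad b_M=\big\lceil M^2/\xi(M)^2\big\rceil . \]
By~\eqref{eq:dyadic}, the sampling probabilities sum to at most $1$. We can therefore hash each element to at most one block, and the whole sketch is $\eps$-differentially private.

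The pilot gives $\bar m$ with $|\bar m-m|\le m/4+C_3\kappa$ for a constant $C_3\ge1$. If $\bar m\le4C_3\kappa$, output $0$. The error is then $m=O(\kappa)=O(\xi(m))$.

Otherwise $3m/5\le\bar m\le5m/3$. Take the largest $M\le\bar m$. It lies in $(3m/10,5m/3]$, so there are at most three candidates, and we take a union bound over their blocks and the pilot. If $\xi(M)\ge M$, output $0$, with error $m=O(\xi(M))$. If not, use block $M$, with error
\[ O\big(m/\sqrt{b_M}+\kappa\sqrt{b_M}/q_M\big)=O(\xi(M)). \]
By regularity, $\xi(M)=O(\xi(m))$.
\end{proof}

\subsection{A common budget for all scales}
For $t\ge0$, a \emph{$t$-copy} of a vector is obtained by flipping each bit independently with probability $(1-e^{-2t})/2$. Let $z$ be uniform, and let $x$ and $y$ be independent $t$-copies of $z$. Let $P_t$ be the joint distribution of the public randomness and the two sketches.

\begin{lemma}\label{lem:budget}
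For intervals $[t_i,t_i+s_i]\subseteq[0,\infty)$ of positive length with disjoint interiors,
\[ \sum_i\frac{\KL(P_{t_i}\|P_{t_i+s_i})}{s_i}\le\frac{2uL}\kappa . \]
\end{lemma}
The proof, in Appendix~\ref{app:budget}, charges the ability to distinguish two nearby distances to a drop in a decreasing potential. It relies on both inputs being sketched.

\begin{proof}[Proof of part 2]
Under $P_t$ the distance is binomial with mean $\mu(t)=u(1-e^{-4t})/2$. Note that $\mu'(t)\ge u$ as long as $\mu(t)\le u/4$.

For a large constant $C_4$, call $M\le u/8$ \emph{good} if $\Delta_M:=C_4\xi(M)\le M$. For good $M$ we have $M\ge\xi(M)\ge k$, so part~1 of Theorem~\ref{thm:lower} gives $\xi(M)=\Omega(\sqrt{LM})$.

Suppose that $\mu(t)\in[M,2M]$ for a good $M$. By the Chernoff bound, the distance is within $O(\sqrt{LM})$ of $\mu(t)$ with probability at least $1-\delta$. By regularity, the estimate is then within $O(\xi(M))$ of $\mu(t)$ with probability at least $1-2\delta$. The implied constants do not depend on $C_4$. So for large $C_4$, the estimate distinguishes any two means in $[M,2M]$ that differ by $\Delta_M$, with failure probability $2\delta$. By~\eqref{eq:test}, the relative entropy between the corresponding distributions is at least $L/2$.

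The interval $[M,2M]$ contains at least $M/(2\Delta_M)$ non-overlapping intervals of length $\Delta_M$. Each corresponds to a time interval of length at most $\Delta_M/u$. Lemma~\ref{lem:budget} gives
\[ \sum_{M\text{ good}}\frac M{2\Delta_M}\cdot\frac{uL}{2\Delta_M}\le\frac{2uL}\kappa,
\qquad\text{that is,}\qquad\sum_{M\text{ good}}\frac M{\xi(M)^2}\le\frac{8C_4^2}\kappa . \]
Every other $M\le u/8$ has $M/\xi(M)^2\le\min\{M/\kappa^2,\,C_4^2/M\}$, and these terms sum to $O(1/\kappa)$. There are at most three values $M>u/8$. The term of each is at most eight times the term of $M/8$, or at most $8/\kappa^2$ if $M<8$. The claim follows from~\eqref{eq:dyadic}.
\end{proof}

\section{Distributed Streaming Implementation}
Streams with repeated elements can be handled as in~\cite{PS}, by drawing a fresh private bit in place of $g(j)$ at each occurrence of $j$. Every occupied cell still holds an independent fair bit, which is all that the proof of Lemma~\ref{lem:hash} uses. Removing all occurrences of an element changes at most one bit, so privacy is preserved. Thus Theorem~\ref{thm:main} estimates the total weight of the distinct elements of a stream. The upper bound of Corollary~\ref{cor:sym} then applies to the union of two streams.

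\appendix
\section{Omitted proofs}

\subsection{Merging two sketches}\label{app:merge}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Fix $H$ and the distributions of $\varphi$ and $\psi$. Add the coset $\Gamma=\psi+\operatorname{im}H$ to the public randomness, and use $\varphi+\psi$, conditioned on $\Gamma$, as the noise of the new sketch.

Given $S=Hx+\varphi+\psi$, draw $v$ uniformly from $\Gamma$. The pair $(S+v,v)$ is distributed as $(H(x+z)+\varphi,\,Hz+\psi)$ for uniform $z$. These are sketches of two vectors whose sum is $x$, so the given estimator applies.

For privacy, let $F$ be the mass function of $\varphi$, and let $G$ be that of $\psi$ given $\Gamma$. Let $c$ be a column of $H$. Translation by $c$ preserves $\Gamma$, so it changes each of $F$ and $G$ by a factor of at most $e^\eps$. Fix $z$. For each $v$ with $F(v)G(z+v)>0$, write $F(v+c)=e^{p}F(v)$ and $G(z+v+c)=e^{q}G(z+v)$, where $|p|,|q|\le\eps$ depend on $v$. Pairing $v$ with $v+c$ gives
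\begin{align*}
2\Pr[\varphi+\psi=z\mid\Gamma]&=\sum_vF(v)G(z+v)(1+e^{p+q}),\\
2\Pr[\varphi+\psi=z+c\mid\Gamma]&=\sum_vF(v)G(z+v)(e^p+e^q).
\end{align*}
The ratio of corresponding terms is $\cosh\frac{p+q}2/\cosh\frac{p-q}2\le\cosh\eps\le e^{\eps^2/2}$.
\end{proof}

\subsection{Expectations and concentration bounds}\label{app:acc}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Call a cell \emph{occupied} if some $j$ with $x_j=1$ is assigned to it, regardless of $g(j)$. Given the assignment, occupied cells hold independent fair bits and the other cells hold $0$. So the bits of $Hx$ are distributed as the occupancy indicators multiplied by independent fair bits. They are therefore negatively associated, and so are the $V_i$. The Chernoff bound gives~\eqref{eq:hash} with failure probability at most $2e^{-\Lambda}\le\eta$.

A cell at level $i$ is unoccupied with probability $e^{-\lambda_i}$, where
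\[ \lambda_i=-\sum_{j:x_j=1}\ln\Big(1-\frac{w_j}{2^in}\Big). \]
This gives $\E V_i$. The bounds on $\lambda_i$ follow from $t\le-\ln(1-t)\le t+t^2$ for $0\le t\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Choose $C_1$ so large that $n\ge100$ and the right-hand sides of~\eqref{eq:hash} and~\eqref{eq:hyp} are always at most $n/50$. Then $\theta_i\le\lambda_i\le1.01\,\theta_i$. Let $i^*$ be the least $i\ge1$ with $\theta_i<1$. Since $2^\ell n>u$, we have $i^*\le\ell$.

\emph{Choice of level.} For $i<i^*$ we have $\theta_i\ge1$, so $\E V_i>0.31n$. For $i>i^*$ we have $\theta_i<1/2$, so $\E V_i<0.2n$. Call level $i$ \emph{wrong} if $i<i^*$ and $\chi_i=-1$, or if $i>i^*$ and $\chi_i=1$.

At a wrong level, either~\eqref{eq:hyp} fails or $V_i$ deviates from its mean by more than $n/50$. The deviation is downwards for $i<i^*$ and upwards for $i>i^*$. Consider $t$ given levels on the same side of $i^*$, and fix for each of them which of the two causes applies. By negative association and the conditional independence of the $\hat V_i$, this pattern has probability at most $\eta^t$. So all $t$ levels are wrong with probability at most $(2\eta)^t$.

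Let $d\ge1$. If $\hat\imath=i^*-d$, then maximality gives $\sum_{\hat\imath\le i<i^*}\chi_i\le0$. If $\hat\imath=i^*+1+d$, it gives $\sum_{i^*<i<\hat\imath}\chi_i\ge0$. In either case, at least half of $d$ specified levels are wrong. Hence
\[ \Pr\big[\hat\imath\notin\{i^*,i^*+1\}\big]\le2\sum_{d\ge1}2^d(2\eta)^{d/2}\le12\sqrt\eta . \]

\emph{Accuracy at the chosen level.} With probability at least $1-12\sqrt\eta-4\eta\ge1-\delta$, the level $i=\hat\imath$ is $i^*$ or $i^*+1$ and satisfies both~\eqref{eq:hash} and~\eqref{eq:hyp}. Assume this. We have $\E V_i\le n\lambda_i/2\le m/2^i$ and $V_i\le2\E V_i+2\Lambda$. As $\Lambda=O(\kappa)$ and $\kappa\le R$,
\[ |\hat V_i-\E V_i|=O\big(\sqrt{\kappa m/2^i}+R\big). \]
This difference is also at most $n/25$. Since $1-2\E V_i/n=e^{-\lambda_i}>0.36$, we get $1-2\hat V_i/n>0.28$. The mean value theorem now gives
\[ |\tilde m-2^in\lambda_i|\le8\cdot2^i\,|\hat V_i-\E V_i| . \]
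Also $|2^in\lambda_i-m|\le\theta_i<1$, and $2^i\le4\max\{1,m/n\}$ by the definition of $i^*$. Therefore
\[ |\tilde m-m|=O\big(\sqrt{\kappa m2^i}+2^iR\big)=O\big(\sqrt{\kappa m}+m\sqrt{\kappa/n}+R+mR/n\big). \]
The claim follows because $R/n\le\sqrt{\kappa/n}$.
\end{proof}

\subsection{Blocks}\label{app:block}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
\emph{Over GF(2).} Sampling followed by the KOR sketch is the KOR sketch for the weights $qw$. Take $n=\Theta(k'b)$ and failure probability $\delta/4$. By~\eqref{eq:sum}, we estimate $qm$ within $O(qm/\sqrt b+k'\sqrt b)$. Divide by $q$.

\emph{Arbitrary sketches.} Use $r=\Theta(L)$ rows of $b$ integer counters. Element $j$ is hashed to at most one row, and to each row with overall probability $qw_j/r$. There it adds a hashed random sign to a hashed random counter. Each party adds independent noise with $\Pr[t]\propto e^{-\eps|t|}$ to every counter. An element changes at most one counter by $1$, so the block is $\eps$-differentially private.

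Subtract the two sketches and consider a row that receives $F$ elements of the symmetric difference. Its content is $S+\nu$, where $S$ is the signed hash table of these elements. The entries of $\nu$ are independent and symmetric, with variance $v=O(\eps^{-2})$ and fourth moment $O(\eps^{-4})$. Given the assignment of elements to rows, the variables $Q=\|S+\nu\|_2^2-bv$ of different rows are independent. Each has mean $F$ and variance at most
\[ 2F^2/b+4vF+O(b\eps^{-4})=O(F^2/b+b\eps^{-4}). \]

Let $\mu=\E F=qm/r$, and note that $\operatorname{Var}F\le\mu$. Each of the events $F>\mu+10\sqrt\mu$ and $F<\mu-10\sqrt\mu$ has probability at most $1/100$. The row loads are negatively associated, so except with probability $2e^{-\Omega(r)}$, each event occurs in at most $r/8$ rows. In every other row, Chebyshev's inequality and $\sqrt\mu\le\mu/\sqrt b+\sqrt b$ give
\[ |Q-\mu|=O\big(\mu/\sqrt b+\sqrt b/\eps^2\big) \]
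with conditional probability at least $99/100$. Except with probability $e^{-\Omega(r)}$, this fails in at most $r/8$ of these rows. So the median of the values $rQ/q$ has error $O(m/\sqrt b+k\sqrt b/q)$, with probability at least $1-\delta/4$ for a suitable $r=\Theta(L)$.
\end{proof}

\subsection{The budget inequality}\label{app:budget}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
By the chain rule, it suffices to prove the bound for each value of the public randomness. Let $f_a(z)$ be the probability that Alice outputs $a$ on input $z$, and define $g_b(z)$ for Bob. Discard outputs that never occur. By privacy the remaining functions are positive, and their ratios are bounded uniformly in $a$ and $b$, so sums may be differentiated term by term. Below, $z$ is uniform on $\{0,1\}^u$.

Put
\[ \nabla_jf(z)=f(z+\mathbf e_j)-f(z),\qquad\mathcal G=\sum_j\nabla_j,\qquad f^t=e^{t\mathcal G}f . \]
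Then $f^t(z)$ is the mean of $f$ on a $t$-copy of $z$, so $P_t(a,b)=\E[f_a^tg_b^t]$. The operator $e^{t\mathcal G}$ commutes with $\nabla_j$ and preserves means. Define
\[ \sigma^t_{a,j}=\frac{\nabla_jf_a^t}{f_a^t},\qquad\Psi(t)=\sum_j\sum_a\E\big[f_a^t\,(\sigma_{a,j}^t)^2\big], \]
and define $\tilde\sigma$ and $\tilde\Psi$ in the same way from $g$. Privacy gives $e^{-\eps}\le1+\sigma^t_{a,j}\le e^\eps$. Since $\sum_af_a^t=1$, we have $0\le\Psi(t)\le u(e^\eps-1)^2\le2u\eps^2$, and likewise for $\tilde\Psi$.

\emph{Step 1: interpolation.} Fix $t$. For $s\ge0$ let
\[ r_{ab}=(f_a^tg_b^t)^s,\qquad v_{ab}=f_a^{t+s}g_b^{t+s},\qquad\Phi(s)=\sum_{a,b}\E\,\phi(r_{ab},v_{ab}), \]
where the superscript $s$ again denotes $e^{s\mathcal G}$, and $\phi(r,v)=r\ln(r/v)$. Then $\Phi(0)=0$. As $\E r_{ab}=P_t(a,b)$ and $\E v_{ab}=P_{t+s}(a,b)$, the log-sum inequality gives $\KL(P_t\|P_{t+s})\le\Phi(s)$.

The product rule $\nabla_j(fg)=f\nabla_jg+g\nabla_jf+\nabla_jf\,\nabla_jg$ yields
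\[ \partial_sr_{ab}=\mathcal Gr_{ab},\qquad\partial_sv_{ab}=\mathcal Gv_{ab}-v_{ab}\sum_j\sigma_{a,j}^{t+s}\tilde\sigma_{b,j}^{t+s}. \]
Since $\phi$ is convex, its partial derivatives satisfy $\phi_r\nabla_jr+\phi_v\nabla_jv\le\nabla_j[\phi(r,v)]$, and the right-hand side has mean zero. Using $\phi_v=-r/v$, we obtain
\[ \Phi'(s)\le\sum_j\sum_{a,b}\E\big[r_{ab}\,\sigma_{a,j}^{t+s}\tilde\sigma_{b,j}^{t+s}\big]. \]
Let $z'$ be an $s$-copy of $z$, so that $r_{ab}(z)=\E[f_a^t(z')g_b^t(z')\mid z]$. The sum over $a$ and $b$ then factors. With $U_j=\sum_af_a^t(z')\sigma_{a,j}^{t+s}(z)$, and $\tilde U_j$ defined analogously,
\begin{equation}\label{eq:deriv}
\Phi'(s)\le\sum_j\E[U_j\tilde U_j]\le\tfrac12\sum_j\E\big[U_j^2+\tilde U_j^2\big].
\end{equation}

\emph{Step 2: the drop in potential.} Fix $j$, and abbreviate
\[ p_a=f_a^t(z'),\qquad\alpha_a=1+\sigma^{t+s}_{a,j}(z),\qquad\alpha'_a=1+\sigma^t_{a,j}(z') . \]
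Since $\sum_ap_a=\sum_ap_a\alpha_a'=1$, we have $U_j=\sum_ap_a(\alpha_a-\alpha'_a)$. By Jensen's inequality,
\[ U_j^2\le W_j:=\sum_ap_a(\alpha_a-\alpha'_a)^2 . \]
Now $\E[f^t_a(z')\mid z]=f_a^{t+s}(z)$ and $\E[\nabla_jf_a^t(z')\mid z]=\nabla_jf_a^{t+s}(z)$. Consequently, both $\E[p_a\,\sigma_{a,j}^{t+s}(z)^2]$ and $\E[p_a\,\sigma_{a,j}^{t+s}(z)\,\sigma^t_{a,j}(z')]$ equal $\E[f_a^{t+s}(\sigma^{t+s}_{a,j})^2]$. Expanding the square gives
\begin{equation}\label{eq:drop}
\sum_j\E W_j=\Psi(t)-\Psi(t+s).
\end{equation}
In particular, $\Psi$ is nonincreasing.

\emph{Step 3: the gain for GF(2).} For a noisy linear sketch, the involution $a\mapsto a^*=a+H\mathbf e_j$ satisfies $f^t_{a^*}(\cdot)=f^t_a(\cdot+\mathbf e_j)$ for all $t$. Hence $p_{a^*}=p_a\alpha'_a$, $\alpha_{a^*}=1/\alpha_a$ and $\alpha'_{a^*}=1/\alpha'_a$. Averaging the terms for $a$ and $a^*$ gives
\[ U_j=\tfrac12\sum_ap_a(\alpha_a-\alpha'_a)(1-1/\alpha_a). \]
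As $|1-1/\alpha_a|\le2\eps$, Jensen's inequality now gives $U_j^2\le\eps^2W_j$. In both models, therefore, $U_j^2\le(k/\kappa)W_j$. The same holds for Bob.

\emph{Conclusion.} Let $\Xi=\Psi+\tilde\Psi$. Integrating~\eqref{eq:deriv}, and using~\eqref{eq:drop} and the monotonicity of $\Xi$, we get
\[ \KL(P_t\|P_{t+s})\le\frac{ks}{2\kappa}\big(\Xi(t)-\Xi(t+s)\big). \]
Over intervals with disjoint interiors, the drops of $\Xi$ sum to at most $\Xi(0)\le4u\eps^2$. The lemma follows since $k\eps^2=L$.
\end{proof}

\end{document}
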